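\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\EB}{\mathbb E_{\Box}}
\newcommand{\pr}{\mathbb P}
\newcommand{\conc}{\mathcal Q}
\newcommand{\concdiam}{\tilde{\mathcal Q}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{Sharp anticoncentration of random vectors\\ on arbitrary convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that each of $n$ independent random vectors gives probability at most $\alpha\le 1-\epsilon$ to every translate of a convex set $K$. We ask how likely their sum can be to lie in $K$, in the worst case over all spaces and all $K$. For $n\ge \ln^{1+\epsilon}(1/\alpha)$ we prove that the answer is that for an interval on the real line, up to a factor $1+o(1)$. For $n\le\ln^{1-\epsilon}(1/\alpha)$ the sum can be asymptotically as concentrated as a single summand, even when $K$ is a ball. In particular, Kesten's inequality for L\'evy's concentration function has no dimension-free extension.
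\end{abstract}

\noindent\textbf{keywords}: concentration function; Littlewood--Offord problem; convex set; phase transition

\section{Introduction}

For a random vector $X$ in a separable real normed space $\mathcal S$ and a Borel set $K\subseteq\mathcal S$ put
\[
\conc_K(X)=\sup_{x\in\mathcal S}\pr(X\in K+x).
\]
When $K$ is an open ball of diameter $1$, this is L\'evy's concentration function $\conc(X,1)$. The supremum over all open $K$ of diameter at most $1$ is the function $\concdiam(X,1)$ of Leader and Radcliffe \cite{LR}. Taking a convex hull preserves the diameter, so both notions concern convex sets.

The following special case shows the form of our results.

\begin{theorem}\label{thm.front}
Fix $\epsilon>0$ and let $n\to\infty$. Let $U_1,\dots,U_n$ be independent and uniform on $\{1,\dots,k\}$, where $k\ge2$ may depend on $n$.
\begin{enumerate}
\item[(i)] Let $k\le\exp(n^{1-\epsilon})$. If $K$ is convex and $X_1,\dots,X_n$ are independent with $\conc_K(X_i)\le 1/k$, then
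\[
\conc_K(X_1+\dots+X_n)\le(1+o(1))\max_{x}\pr(U_1+\dots+U_n=x).
\]
The error term depends on $n$ and $\epsilon$ only.
\item[(ii)] Let $k\ge\exp(n^{1+\epsilon})$. In some finite-dimensional normed space there are independent $X_1,\dots,X_n$ with $\conc(X_i,1)\le1/k$ and
\[
\conc(X_1+\dots+X_n,1)\ge(1-o(1))/k.
\]
\end{enumerate}
\end{theorem}

Neither bound can be improved beyond the error term. The first is of order $1/(k\sqrt n)$ and is attained on the real line. The second matches the trivial upper bound $1/k$.

On the real line the order of magnitude is given by the inequalities of Rogozin \cite{Rogozin} and Kesten \cite{Kesten}. The exact bound is due to Leader and Radcliffe \cite{LR} for concentration $1/k$ and to Ju\v skevi\v cius \cite{J} in general. The multidimensional inequalities in \cite{Sazonov,Esseen,MTW} have constants that depend on the dimension. Dimension-free bounds are classical for summands with extra structure. Kleitman \cite{Kleitman} extended Erd\H os's theorem \cite{Erdos} on two-point distributions to all normed spaces, and Kanter \cite{Kanter} treated symmetric summands and symmetric convex sets.

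The closest earlier work is that of Ju\v skevi\v cius and Kurauskas \cite{JK}. They addressed a conjecture of Leader and Radcliffe and a question of Jones \cite{Jones}, both of which ask whether the one-dimensional bound persists in normed spaces. They proved it for $\concdiam$ up to a factor $1+o(1)$, in a fixed finite-dimensional space and with an error depending on the dimension and the norm. Part (i) removes all dependence on the space. It also needs only a hypothesis on the translates of one set, so it applies to L\'evy's function itself. Part (ii) shows a phenomenon that does not occur on the line.

Section~\ref{sec.results} contains the general statements and Section~\ref{sec.outline} explains the method. The upper bound is proved in Sections~\ref{sec.boxes}--\ref{sec.proof}, and the construction is in Section~\ref{sec.example}.

\section{Main results}\label{sec.results}

Let $M(n,\alpha)$ be the supremum of $\conc_K(X_1+\dots+X_n)$ over all separable real normed spaces, all Borel convex sets $K$ in them, and all independent $X_1,\dots,X_n$ with $\conc_K(X_i)\le\alpha$. By conditioning, $M(n,\alpha)$ is non-increasing in $n$ and is at most $\alpha$.

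We recall the extremal laws on the line from \cite{J,JK}. Let $k=\lfloor1/\alpha\rfloor$ and $q=k((k+1)\alpha-1)$. Let $\nu^*_\alpha$ be the mixture, with weights $q$ and $1-q$, of the uniform laws on the centred progressions of difference $1$ with $k$ and with $k+1$ terms. Each open interval of length $1$ has $\nu^*_\alpha$-measure at most $\alpha$, and the variance is
\[
V_\alpha=q\,\frac{k^2-1}{12}+(1-q)\,\frac{(k+1)^2-1}{12}.
\]
By \cite[Lemma 10.1]{JK}, a sum of $n$ independent variables with this law lies in $\{0,\frac12\}$ with probability $(1+o(1))(2\pi nV_\alpha)^{-1/2}$, uniformly in $\alpha\le1-\epsilon$. Therefore
\begin{equation}\label{eq.lower}
M(n,\alpha)\ge\frac{1+o(1)}{\sqrt{2\pi nV_\alpha}}\ge\frac{c\alpha}{\sqrt n}.
\end{equation}
Our main theorem is the matching upper bound.

\begin{theorem}\label{thm.main}
Fix $\epsilon\in(0,\frac12]$. As $n\to\infty$,
\[
M(n,\alpha)=\frac{1+o(1)}{\sqrt{2\pi nV_\alpha}}
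\]
uniformly in the range
\begin{equation}\label{eq.range}
\exp(-n^{1-\epsilon})\le\alpha\le1-\epsilon.
\end{equation}
\end{theorem}

Taking for $K$ a ball, or the convex hull of an open set of diameter at most $1$, we obtain the following.

\begin{corollary}
Assume \eqref{eq.range}. In every separable normed space, independent random vectors with $\conc(X_i,1)\le\alpha$ satisfy
\[
\conc(X_1+\dots+X_n,1)\le(1+o(1))(2\pi nV_\alpha)^{-1/2},
\]
with an error depending only on $n$ and $\epsilon$. The same holds with $\concdiam$ in place of $\conc$ in both the hypothesis and the conclusion.
\end{corollary}

This contains Theorems 1.1 and 2.1 of \cite{JK}. The next result shows that the exponent $1-\epsilon$ in \eqref{eq.range} cannot be replaced by $1+\epsilon$.

\begin{theorem}\label{thm.example}
Let $\ell=\ln(1/\alpha)\to\infty$ and $2\le n\le\ell/(6\ln\ell)$. Then $M(n,\alpha)=(1-o(1))\alpha$. This is attained by finitely supported vectors in a finite-dimensional space, with $K$ an open ball.
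\end{theorem}

Theorem~\ref{thm.front} is the case $\alpha=1/k$ of these two theorems. We do not determine $M(n,\alpha)$ for $n$ between $\ell/\ln\ell$ and $\ell^{1+o(1)}$. Nor do we treat $\alpha\to1$ or unequal bounds $\alpha_i$, and the proof gives no rate of convergence.

\section{The obstacles and a plan of the proof}\label{sec.outline}

The proof in \cite{JK} uses a theorem of Hal\'asz \cite{Halasz} to move most summands close to a line, and then splits their laws into uniform laws on separated sets. The first step depends on the dimension. The second has no counterpart under our hypothesis, which need not separate any two points. For instance, any two standard basis vectors of a Euclidean space fit into a ball of radius $0.9$, while no six do.

We ignore the geometry of the space and study the event $\{\sum x_j\in K\}$ in the product probability space. Fixing $x_i=a$ gives a \emph{slice} of this event. Convexity enters in one way only: no point lies in the convex hulls of more than a proportion $\alpha$ of the slices.

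First we fix some summands and reweight the others so as to maximize a penalized score (Section~\ref{sec.optimal}). Optimality bounds the pairwise correlations created by conditioning on the event: they form an operator of Hilbert--Schmidt norm at most $1+o(1)$. This step is related to the pinning arguments of Montanari \cite{Montanari} and Raghavendra and Tan \cite{RT}, but here it has to give an exact constant.

Next, a hyperplane separating a slice from the barycentre of all slices forces this operator to have an eigenvalue $1-o(1)$ (Section~\ref{sec.thin}). One eigenfunction $\Phi=\sum\Phi_j(x_j)$ thus uses up the whole norm. It plays the role of the line, and the conditioned law resembles the law given $\Phi=0$ (Section~\ref{sec.structure}).

Finally we keep two random values of each summand other than the $i$th. The hulls of the slices cut intervals from one line through the resulting cube. We show that slices with disjoint intervals have well separated values of $\Phi_i$ (Section~\ref{sec.cube}). This bounds the variance of $\Phi_i$ from below, and the constant $V_\alpha$ appears.

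\section{Restriction to random boxes}\label{sec.boxes}

Let $\mu_1,\dots,\mu_N$ be probability measures. For a function $h$ on their product, $\|h\|$ is the $L^2$ norm and $h_T$ is the conditional expectation given $x_T=(x_j)_{j\in T}$. We use the orthogonal Hoeffding decomposition $h=\sum_Uh^U$, determined by $h_T=\sum_{U\subseteq T}h^U$; see \cite[Chapter 8]{OD}. The terms with $|U|=d$ form the part of degree $d$. Put
\[
\|h\|_{(\rho)}^2=\sum_U\rho^{|U|}\|h^U\|^2 .
\]
Then $|\E hh'|\le\|h\|_{(1/2)}\|h'\|_{(2)}$. For $\rho<1$ we have $\|h\|^2_{(\rho)}=\E_T\|h_T\|^2$, where $T$ is $\rho$-\emph{random}, that is, it contains each index independently with probability $\rho$.

Fix an index $i$ and an integer $m\ge2$. For each $j\ne i$ draw $m$ independent \emph{samples} from $\mu_j$, regarded as distinct even if their values coincide. The product of these lists is a random $m$-\emph{box}. It carries the uniform measure, with average $\EB$ and its own Hoeffding decomposition. Let $h[a]$ be the function on the box obtained from $h$ by setting $x_i=a$, and let $\bar h=\int h[a]\,d\mu_i(a)$.

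\begin{lemma}\label{lem.sample}
If $h$ does not depend on $x_i$, the degree $d$ part of its restriction to the box has expected squared norm $\sum_U\pr(\Bin(|U|,1-\frac1m)=d)\|h^U\|^2$. For general $h$, uniform $i$ and $a\sim\mu_i$, the corresponding quantity for $h[a]-\bar h$ is
\begin{equation}\label{eq.thinning}
\frac1N\sum_{U\neq\emptyset}|U|\,\pr\big(\Bin(|U|-1,1-\tfrac1m)=d\big)\|h^U\|^2 .
\end{equation}
Moreover
\begin{equation}\label{eq.slices}
\E\|h[a]-\bar h\|^2_{(1/2)}\le\frac CN\|h\|^2_{(4/5)},\qquad \E\|h[a]\|_{(1/2)}^2\le\frac43\|h\|^2_{(3/4)},
\end{equation}
and the second inequality also holds for each fixed $i$.
\end{lemma}

\begin{proof}
The squared norm of the conditional expectation given $T$ in the box is the average of $h(x)h(x')$ over pairs of points agreeing on $T$. In each other coordinate the two points use the same sample with probability $1/m$. So its expectation is $\sum_Um^{-|U\setminus T|}\|h^U\|^2$, and M\"obius inversion in $T$ gives the first claim.

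For $i\notin U$, the $U$-component of $h(a,\cdot)$ has mean squared norm $\|h^U\|^2+\|h^{U\cup\{i\}}\|^2$. Subtracting the mean over $a$ removes the first term, which gives \eqref{eq.thinning}. Finally \eqref{eq.slices} follows from $\E\,2^{-\Bin(d,1-1/m)}\le(3/4)^d$.
\end{proof}

Identify the box with the vertex set of a product of simplices. The functions of degree at most $1$ are then the \emph{affine} ones, and $\sum_{j\ne i}x_j$ extends to an affine map. Let $F_a$ be the set of points of the box with $a+\sum_{j\neq i}x_j\in K$. Since $K$ is convex, every point $y$ satisfies
\begin{equation}\label{eq.cover}
\mu_i\{a:\ y\in\conv F_a\}\le\conc_K(\mu_i).
\end{equation}

\section{Optimal systems}\label{sec.optimal}

Until the end of Section~\ref{sec.proof} we work along a sequence $n\to\infty$ with $\alpha=\alpha(n)$ satisfying \eqref{eq.range}, and pass to subsequences freely. Fix $0<\kappa<\epsilon^2/100$. Constants may depend on $\epsilon$ and $\kappa$. Put $n_0=n^{1-\epsilon/2}$, and let $\beta=\beta(n)\in[\frac12,\frac2\epsilon]$ be a parameter.

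A \emph{system} consists of an integer $N\in[n_0,n]$, a convex set $K$, laws $\nu_1,\dots,\nu_N$ with $\conc_K(\nu_j)\le\alpha$, and probability measures $\mu_j=\omega_j\nu_j$. We require that the relative entropies $D_j=\int\ln\omega_j\,d\mu_j$ have average $\bar D<\kappa$. Expectations refer to the product of the $\mu_j$. The \emph{score} of the system is
\[
\ln P+\beta\ln N-\frac1{\kappa-\bar D},\qquad\text{where }P=\pr\Big(\sum_jx_j\in K\Big).
\]

Choose a system whose score is within $n^{-2}$ of the supremum, and then maximize exactly over $\omega_1,\dots,\omega_N$. The maximum exists. Indeed, along a maximizing sequence the $\omega_j$ and their product have bounded entropy and so are uniformly integrable. A subsequence of each $\omega_j$ converges weakly in $L^1$, hence so does the product, and entropy is lower semicontinuous. We call the resulting system \emph{optimal} and write
\[
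L=(\kappa-\bar D)^{-2},\qquad f=P^{-1}\mathbf 1_{\{\sum x_j\in K\}},\qquad \alpha'=e^{3\kappa}\alpha\le1-\frac\epsilon2,\qquad\delta=\frac P{\alpha'} .
\]

Comparison with systems having $N=n$ and $\omega_j=1$ gives
\begin{equation}\label{eq.gain}
P\sqrt N\ge(1-o(1))\,M(n,\alpha)\sqrt n\cdot(n/N)^{\beta-1/2}\cdot e^{\sqrt L-1/\kappa},
\end{equation}
and the last two factors are at least $1$.

For a bound in the other direction, note that at least $N/2$ indices have $D_j\le2\kappa$. For these, Pinsker's inequality shows that the component $\min(\omega_j,1)\nu_j$ of $\mu_j$ has mass at least $1-\sqrt\kappa$. With probability $1-e^{-cN}$ at least $N/4$ of these summands are drawn from that component. Hence
\begin{equation}\label{eq.apriori}
P\le M\big(\lceil N/4\rceil,\alpha/(1-\sqrt\kappa)\big)+e^{-cN}.
\end{equation}
Here $e^{-cN}=o(\alpha/N)$. In particular $P=O(\alpha)$, and \eqref{eq.lower} and \eqref{eq.gain} give
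\begin{equation}\label{eq.crude}
(n/N)^\beta=O(\sqrt n),\qquad L=O(\ln^2n),\qquad\delta\ge cN^{-1/2},\qquad 1/P=e^{o(N)}.
\end{equation}

We say that the optimal systems are \emph{interior} if $N/n_0\to\infty$. For a given $\rho\in(0,1)$, call a set $T$ \emph{balanced} if $|T|$ and $\sum_{j\in T}D_j$ are within $N^{2/3}$ of $\rho N$ and $\rho N\bar D$ respectively.

Let $A$ be the symmetric operator on $\bigoplus_jL^2(\mu_j)$ whose kernel is $-f^{\{j,l\}}$ on the block $(j,l)$ for $j\ne l$, and zero on the diagonal blocks. Its squared row norms are
\[
r_j(x_j)=\sum_{l\ne j}\int A(x_j,x_l)^2\,d\mu_l(x_l).
\]

\begin{lemma}\label{lem.optimal}
Interior optimal systems have the following properties.
\begin{enumerate}
\item[(a)] $\conc_K(\mu_j)\le\alpha'$ for all $j$. Hence $\delta\le1$, and $f_T\le1/\delta$ whenever $T$ omits an index.
\item[(b)] Fix $\rho\in(0,1)$. If $T$ is balanced and $k_j$ are $\mu_j$-densities with $|k_j-1|\le N^{-1/10}$, then for every $x_T$
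\begin{equation}\label{eq.pin}
\E\Big(f\prod_{j\notin T}k_j\,\Big|\,x_T\Big)\le(1+o(1))(1-\rho)^{-\beta}.
\end{equation}
For $\rho$-random $T$, unbalanced sets contribute $o(1)$ to $\E_T\sup f_T$. Also $\|hf\|_{(\rho)}^2=O(\E fh^2)$ for every $h$.
\item[(c)] $|A|\le3$, $\|f^{\{j\}}\|=O(L/N)$, $\E r_j^2=O(L^2/N^2)$ and $\|A\|_{\HS}^2\le2\beta+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_j$ and $f_{ij}$ for $f_{\{j\}}$ and $f_{\{i,j\}}$. Move $\omega_j$ along a segment towards another density and use the convexity of entropy. Optimality shows that $\omega_j$ maximizes $\int\omega f_j\,d\nu_j-\frac LN\int\omega\ln\omega\,d\nu_j$. So $\omega_j$ is proportional to $\exp(Nf_j/L)$, which means that
\begin{equation}\label{eq.gibbs}
f_j=1+\frac LN(\ln\omega_j-D_j).
\end{equation}
Fixing some summands only translates $K$, so it produces another system. If $\bar D$ changes by $t$ in the process, the penalty changes by $Lt/(1-t\sqrt L)$.

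(a) Fixing $x_i$ gives $t=(\bar D-D_i)/(N-1)\le\kappa/(N-1)$ and
\[
0\le\ln\sup f_i\le\beta\ln\frac N{N-1}+\frac{Lt}{1-t\sqrt L}+n^{-2}.
\]
Hence $|t|=O(1/N)$ and $N(f_i-1)\le\beta+L(\bar D-D_i)+o(1)$. By \eqref{eq.gibbs} and $L\ge\kappa^{-2}$, we get $\ln\omega_i\le\bar D+(\beta+o(1))/L\le3\kappa$. This proves (a), and also that $D_i\le3\kappa$.

Since $\mu_j(\ln\omega_j\le-x)\le e^{-x}$, all moments of $\ln\omega_j$ are bounded. Thus $\|f^{\{j\}}\|=O(L/N)$, and $|f_j-1|\le N^{-9/10}$ outside a set of \emph{exceptional} values of measure at most $\exp(-N^{1/20})$.

(b) Fix $x_T$ and replace the other $\mu_j$ by $k_j\mu_j$. Then $t=O(N^{-1/10})$, and comparing scores gives \eqref{eq.pin}. By Hoeffding's inequality $T$ is unbalanced with probability $O(\exp(-N^{1/3}))$. In that case $f_T=O(\sqrt N)$ by (a), except for the full set, which contributes $\rho^N/P=o(1)$. The last claim follows from $((hf)_T)^2\le f_T\cdot(h^2f)_T$.

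(c) Fixing two summands gives $f_{ij}\le1+O(L/N)$. Therefore the function $f^{\{i,j\}}=f_{ij}-f_i-f_j+1$ takes values in $[-1-o(1),3]$, and it is at most $3N^{-9/10}$ when neither argument is exceptional.

Fix a non-exceptional value $x_i=a$ and put
\[
u_j=f^{\{i,j\}}(a,\cdot),\qquad r=r_i(a)=\sum_{j\ne i}\|u_j\|^2,\qquad S=\sum_{j\ne i}\E u_j(f_j-1).
\]
As $\E u_j=0$, we have $\E|u_j|=O(N^{-9/10})$. So $r=O(N^{1/10})$, and $S^2=O(L^2r/N)$ by Cauchy--Schwarz.

Take a constant $\theta\in(0,1)$ and replace $\mu_j$ by $(1+\theta u_j)\mu_j$. By Jensen's inequality under the law conditioned on the event, $\ln P$ increases by at least
\[
\ln f_i(a)+\sum_{j\ne i}\E\Big[\Big(1+\frac{f_j-1+u_j}{f_i(a)}\Big)\ln(1+\theta u_j)\Big].
\]
The function $(1+u)\ln(1+\theta u)-\theta u$ and its derivative vanish at $0$. Its second derivative is decreasing and equals $2\theta-\theta^2$ at $0$. Exceptional values of $x_j$ contribute $o(1/N)$ in total. So the increase is at least
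\[
f_i(a)-1+\theta S+(\theta-\theta^2/2)\,r-o(r+1/N).
\]
On the other hand, \eqref{eq.gibbs} gives $(N-1)t=\bar D-D_i+\theta SN/L+O(r)$. The penalty therefore increases by $L(\bar D-D_i)/N+\theta S+o(r+1/N)$. The terms $\theta S$ cancel, and optimality yields
\[
\big(\theta-\theta^2/2-o(1)\big)\,r_i(a)\le\frac{\beta+L(\bar D-D_i)+o(1)}N+1-f_i(a).
\]
For exceptional $a$ we use $r_i(a)\le9N$. Squaring and integrating gives $\E r_i^2=O(L^2/N^2)$. Integrating, summing over $i$ and then letting $\theta\to1$ gives $\|A\|^2_\HS=\sum_i\E r_i\le2\beta+o(1)$.
\end{proof}

\section{A thin direction}\label{sec.thin}

In a random $m$-box write $g_a=f[a]=P^{-1}\mathbf 1_{F_a}$ and $\bar g=\bar f$. An affine function has the form $\phi=\phi_0+\sum\phi_j(x_j)$ with $\EB\phi_j=0$. We regard $\vec\phi=(\phi_j)$ as a function on the set of all samples, with the inner product $m^{-1}\sum_b\vec\phi(b)\vec\psi(b)$. Similarly we write $r(b)=r_j(b)$ for a sample $b$ from $\mu_j$.

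A kernel $H$ defines the operator $(\hat H\vec\psi)(b)=m^{-1}\sum_cH(b,c)\vec\psi(c)$. This way of sampling an integral operator is standard; see \cite{KG}. In this section we delete the $i$th block row and column of $A$, which changes it by $o(1)$ in Hilbert--Schmidt norm. Let $B$ be the kernel of its square, so that $B(b,c)^2\le r(b)r(c)$.

\begin{lemma}\label{lem.thin}
For interior optimal systems and each $\eta\in(0,\frac1{10}]$ there are $m$ and $C$ with the following property. For large $n$, with probability at least $1-\eta$ over a uniform index $i$ and an $m$-box, there is a set of $a$ of measure at least $\epsilon/4$ for which $\EB g_a\ge\frac12$ and some affine $\phi$ satisfies
\[
\|\phi\|=1,\qquad\EB g_a|\phi|\le CN^{-1/2},\qquad
|\phi_0|,\ \|\vec\phi-\hat A\vec\phi\|,\ \|\vec\phi-\hat B\vec\phi\|\le\eta.
\]
\end{lemma}

\begin{proof}
Call a random quantity \emph{small} if it tends to $0$ in probability when first $n\to\infty$ and then $m\to\infty$. We claim that
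\begin{equation}\label{eq.form}
\EB\bar g\phi\psi-\EB\phi\psi+\langle\vec\phi,\hat A\vec\psi\rangle
\end{equation}
is small, uniformly over affine $\phi,\psi$ of norm $1$.

The parts of $\phi\psi$ of degrees $0,1,2$ have norms $O(1)$, $O(\sqrt m)$, $O(1)$. Split $\bar g$ according to its degrees before restriction to the box. The constant term is $1$, and the degree $1$ term has norm $o(1)$. By Lemmas~\ref{lem.sample} and~\ref{lem.optimal}(b), the terms of degree at least $3$ contribute to degree $d\le2$ on the box a function of expected squared norm $O(m^{d-3})$. Their pairing with $\phi\psi$ is therefore small.

There remains the term $-\sum_{j<l}A(x_j,x_l)$. Its pairing with the degree $2$ part of $\phi\psi$ is exactly $-\langle\vec\phi,\hat A\vec\psi\rangle$. Its part of degree at most $1$ on the box has expected squared norm $O(1/m)$. To pair that part with $\sum_j\phi_j\psi_j$ we need a uniform bound on its components, which are the centred blocks of $-\hat A\mathbf 1$. Given $b$, the value $(\hat A\mathbf 1)(b)$ is a sum of independent centred terms, so
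\[
\sum_b\E(\hat A\mathbf 1)(b)^4\le\sum_b\E\big(3r(b)^2m^{-2}+9r(b)m^{-3}\big)=o(1)+O(m^{-2}).
\]
Thus $\max|\hat A\mathbf 1|$ is small. Since $\sum_j\EB|\phi_j\psi_j|\le1$, the claim follows. In particular $\EB\bar g-1$ is small.

Let $\Pi$ be the projection that centres each block. Then $\E\|\hat A\|^2_\HS=O(1)$ and $\E\|\hat A-\Pi\hat A\|_\HS^2=O(1/m)$. Given $b$ and $b'$, the kernel $m^{-1}\sum_cA(b,c)A(c,b')$ of $\hat A^2$ is a sum of independent terms with mean $B(b,b')$. Summing its variances separately over $b\ne b'$ and $b=b'$ gives
\[
\E\|\hat A^2-\hat B\|_\HS^2\le m^{-1}\sum_l\E r_l^2+9m^{-2}\sum_j\E r_j=o(1)+O(m^{-2}).
\]

Now let $\bar y$ be the barycentre of the box with weights $\bar g$. By \eqref{eq.slices}, \eqref{eq.cover} and Markov's inequality, with probability at least $1-\eta/2$ we have $\|\bar g\|_{(1/2)}=O(1)$, and a set of $a$ of measure at least $\epsilon/4$ satisfies both $\bar y\notin\conv F_a$ and $\|g_a-\bar g\|_{(1/2)}=O(N^{-1/2})$. For such $a$ choose an affine $\phi$ of norm $1$ which is positive on $F_a$ and has $\phi(\bar y)\le0$. Then
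\[
\EB g_a|\phi|\le\EB(g_a-\bar g)\phi=O(N^{-1/2}).
\]
For fixed $m$, affine functions of norm $1$ have bounded eighth moments. So $\EB g_a|\phi|\psi^2\le\EB g_a(\phi^2+\psi^4)=O(1)$. By Cauchy--Schwarz $\EB g_a\phi\psi\to0$, and hence $\EB\bar g\phi\psi\to0$, uniformly in $\psi$. By \eqref{eq.form}, $\phi_0$ and $\vec\phi-\Pi\hat A\vec\phi$ are small. The previous paragraph then shows that $\vec\phi-\hat A\vec\phi$ and $\vec\phi-\hat B\vec\phi$ are small.
\end{proof}

We first use this with a large $\beta$, to find the order of magnitude.

\begin{lemma}\label{lem.order}
$M(n,\alpha)=O(\alpha/\sqrt n)$ uniformly in the range \eqref{eq.range}.
\end{lemma}

\begin{proof}
Take $\beta=2/\epsilon$. By \eqref{eq.crude}, $N\ge cn^{1-\epsilon/4}$, so the optimal systems are interior. It suffices to show that $\delta\sqrt N=O(L)$, since then \eqref{eq.gain} gives $M(n,\alpha)\sqrt n=O(\alpha Le^{-\sqrt L})=O(\alpha)$. Suppose instead that $\delta\sqrt N/L\to\infty$. Put
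\[
h=\delta/30,\qquad d=2h^{-2}+2\ln(N/P)=o(N).
\]

We first bound the part of $g_a-\bar g$ of degree at most $d$. We have
\[
\sum_{|U|\le N/2}\|f^U\|^2\le\frac2N\sum_j\|f_{\{1,\dots,N\}\setminus\{j\}}\|^2\le\frac2\delta,\qquad\|f\|^2=\frac1P=e^{o(N)}.
\]
The factor $|U|\,\pr(\Bin(|U|-1,1-\frac1m)\le d)$ is always $O(d)$, and it is at most $e^{-cN}$ for $|U|>N/2$. By \eqref{eq.thinning}, the part in question has squared norm $o(1/\delta)$ with probability $1-o(1)$.

We can therefore choose $i$, a box and $a$ for which this bound holds, Lemma~\ref{lem.thin} applies with $\eta=\frac1{10}$, $\sum_br(b)=O(1)$ and $\sum_br(b)^2=O(L^2/N)$. Let $\phi$ be given by that lemma, and put $\vec\psi=\hat B\vec\phi$. Then $\vec\psi(b)^2=O(r(b))$, so $\sum_b\vec\psi(b)^4=o(h^2)$. Define
\[
E_\phi(\xi)=\sum_j\big(1-|\EB e^{\ii\xi\phi_j}|^2\big)=2\sum_j\E\sin^2\frac{\xi(\phi_j(b)-\phi_j(b'))}2,
\]
where $b,b'$ are independent uniform samples from the $j$th list. This is at most $\xi^2\|\vec\phi\|^2$, and its square root is subadditive in $\vec\phi$. For $|\xi|\le1/h$, Taylor's formula gives $E_\psi(\xi)\ge(0.64-o(1))\xi^2$. Hence $E_\phi(\xi)\ge\xi^2/4$ and $|\EB e^{\ii\xi\phi}|\le e^{-\xi^2/8}$ in that range.

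Consider the Fej\'er test function
\[
t=\int_{-1}^1(1-|\theta|)e^{\ii\theta\phi/h}\,d\theta,\qquad\max(0,1-|\phi|/h)\le t\le1.
\]
We have $\|t\|^2\le\EB t\le6h$, so $\EB\bar gt\le6h/\delta=\frac15$. On the other hand $\EB g_at\ge\frac12-o(1)$.

The bound $\|e^{\ii\xi\phi}\|^2_{(e)}\le\exp((e-1)\xi^2)$ shows that the part of $t$ of degree above $d$ has norm at most $P/N$. As $|g_a-\bar g|\le1/P$, we get
\[
|\EB(g_a-\bar g)t|\le o(\delta^{-1/2})\sqrt{6h}+1/N=o(1).
\]
This is a contradiction.
\end{proof}

\section{The structure of an optimal system}\label{sec.structure}

From now on $\beta=\frac12+(\ln n)^{-1/2}$. Lemma~\ref{lem.order}, with $\epsilon/2$ in place of $\epsilon$, and \eqref{eq.apriori} give $P\sqrt N=O(\alpha)$. By \eqref{eq.gain} we then have $L=O(1)$ and $N=n^{1-o(1)}$. So the optimal systems are interior. Put $\gamma_\eta(x)=\eta^{-1/2}e^{-x^2/(2\eta)}$.

\begin{lemma}\label{lem.structure}
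There are $\Phi=\sum_j\Phi_j(x_j)$ and $\eta=\eta(n)\to0$ with $\eta\ge N^{-1/2}$ such that $\E\Phi_j=0$, $\E\Phi^2=1$, $\E\Phi_j^4=O(N^{-2})$ and
\[
\|\Phi f\|_{(4/5)}\to0,\qquad\|f-\gamma_\eta(\Phi)\|_{(3/4)}\to0 .
\]
\end{lemma}

\begin{proof}
For every fixed $m$ we have $\E\|\hat B\|^2_\HS\le\|A^2\|_\HS^2+o(1)$. So Lemma~\ref{lem.thin} gives $\|A^2\|_\HS\ge1-o(1)$. But $\|A\|_\HS\le1+o(1)$ by Lemma~\ref{lem.optimal}(c). Hence $A$ has a unit eigenvector $(\Phi_j)$, with eigenvalue $\lambda$, such that $|\lambda|\to1$ and $\|A-\lambda\Phi\otimes\Phi\|_\HS\to0$. The eigenvalue equation gives $\E\Phi_j=0$ and $\Phi_j^2\le2r_j$.

If $\lambda$ were negative, $\hat A$ would be within $o(1)$ of a negative semidefinite operator with probability $1-o(1)$, contrary to Lemma~\ref{lem.thin}. So $\lambda\to1$, and
\[
\E f\Phi^2=\sum_j\E f_j\Phi_j^2-\lambda\to0.
\]
The first limit in the lemma now follows from Lemma~\ref{lem.optimal}(b).

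For the second, let $T$ be $\frac34$-random. With probability $1-o(1)$ it is balanced and $\sum_{j\notin T}\E\Phi_j^2=\frac14+o(1)$. Fix such a set. By \eqref{eq.pin}, with $\rho=\frac34$ and $\rho=\frac14$, both $f_T$ and $f_{T^c}$ are bounded.

Let $\tilde\Phi_j$ be $\Phi_j\mathbf 1_{\{|\Phi_j|\le N^{-1/8}\}}$ minus its mean. Under the law with density $f$, the variable $\Phi_T$ is tight and $\Phi\to0$ in probability. Since $f_{T^c}$ is bounded, we also have, in probability under that law,
\[
\sum_{j\notin T}\tilde\Phi_j=-\Phi_T+o(1),\qquad\sum_{j\notin T}\tilde\Phi_j^2=\frac14+o(1).
\]
Take $k_j=1-4\Phi_T\tilde\Phi_j$ in \eqref{eq.pin}, which is allowed when $|\Phi_T|\le\ln N$. Then $\prod k_j=\exp(2\Phi_T^2+o(1))$ in probability. Consequently
\[
f_T\le(2+o(1))e^{-2\Phi_T^2}=(1+o(1))\gamma_{1/4}(\Phi_T)
\]
outside a set on which $f_T$ has integral $o(1)$.

By the central limit theorem $\E\gamma_{1/4}(\Phi_T)\to1=\E f_T$. So $f_T-\gamma_{1/4}(\Phi_T)\to0$ in $L^1$, and by boundedness in $L^2$. For fixed $\eta$ the central limit theorem also gives $(\gamma_\eta(\Phi))_T=\gamma_{1/4+\eta}(\Phi_T)+o(1)$ uniformly. Averaging over $T$, with Lemma~\ref{lem.optimal}(b) for the remaining sets, we obtain
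\[
\limsup_n\|f-\gamma_\eta(\Phi)\|_{(3/4)}\le\sup|\gamma_{1/4}-\gamma_{1/4+\eta}|.
\]
It remains to let $\eta\to0$ slowly enough.
\end{proof}

\section{Slices of a cube}\label{sec.cube}

We now fix one index $i$ and one $2$-box for each $n$.

At least $\kappa N/2$ indices satisfy $N\E\Phi_j^2\le1+\kappa$. By Markov's inequality, for at least half of them the first expectation in \eqref{eq.slices}, taken with $i=j$ fixed, is $O(1/N)$ for $h=f$ and $o(1/N)$ for $h=\Phi f$. The laws of $\sqrt N\Phi_j$ for these indices lie in a weakly compact set. Pass to a subsequence along which the empirical distribution of these laws converges, and let $\sigma$ be a law in the support of the limit. Choose $i$ among these indices so that the law of
\[
s(a)=\sqrt N\,\Phi_i(a),\qquad a\sim\mu_i,
\]
converges to $\sigma$. Then
\begin{equation}\label{eq.var}
\Var\sigma\le1+\kappa.
\end{equation}

Identify a $2$-box with the cube $\{-1,1\}^{N-1}$. On it $\sum_{j\ne i}\Phi_j$ is an affine function $\Psi(y)=z_n+\langle\varphi,y\rangle$, where $2\varphi_j$ is the difference of two independent copies of $\Phi_j$. Put $\Psi_a=\Psi+s(a)/\sqrt N$. Call a sequence $a=a(n)$ \emph{good} if $s(a)$ is bounded, its distance from $\supp\sigma$ tends to $0$, and
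\begin{equation}\label{eq.good}
\begin{gathered}
\|g_a-\gamma_\eta(\Psi_a)\|_{(1/2)}=o(1),\qquad\|g_a-\bar g\|_{(1/2)}=O(N^{-1/2}),\\
\|\Psi_ag_a-\overline{\Phi f}\|_{(1/2)}=o(N^{-1/2}).
\end{gathered}
\end{equation}
By \eqref{eq.slices}, Lemma~\ref{lem.structure}, Markov's inequality and the law of large numbers, we can choose the cubes so that, along a subsequence:
\begin{itemize}
\item $z_n\to z\in\mathbb R$, $|\varphi|^2\to\frac12$ and $\sum\varphi_j^4=O(1/N)$;
\item each neighbourhood of a point of $\supp\sigma-\supp\sigma$ contains $2\sqrt N\varphi_j$ for a proportion of indices $j$ bounded away from $0$;
\item for every $\theta>0$ there are \emph{good sets} of $\mu_i$-measure at least $1-\theta$, meaning that every sequence drawn from them is good.
\end{itemize}

We need three kinds of functions on the cube, each understood as a sequence in $n$. A real affine function is \emph{lateral} if its linear part is orthogonal to $\varphi$. A \emph{level function} is $\phi=\Psi+\psi$ with $\psi$ lateral and $\|\psi\|\to0$. A \emph{weight} is $\zeta=\exp(\sum w_jy_j)$, where $w$ is a complex vector with $|w|=O(1)$ and $\sum w_j\varphi_j=0$.

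For a level function with coefficients $\phi_j$ put $E(\xi)=\sum_j\sin^2(\xi\phi_j)$. A real $\theta\ne0$ is a \emph{resonance} of $\phi$ if $E(\xi_n)=O(1)$ along a subsequence for some $\xi_n$ with $\xi_n/\sqrt N\to\theta$. Finally let
\[
p=\sqrt2e^{-z^2},\qquad\Lambda_h(x)=(h-|x|)_+,\qquad W=\sqrt{2\pi N}\,P=O(\alpha).
\]
The next lemma is a local limit theorem, proved by the usual Fourier method \cite{Esseen,Halasz}.

\begin{lemma}\label{lem.local}
Let $\phi$ be a level function and $\zeta$ a weight. Then $\EB\zeta\gamma_\eta(\phi)=p\,\EB\zeta+o(1)$. If $h>0$ is fixed and $h\theta\in2\pi\mathbb Z$ for every resonance $\theta$ of $\phi$, then for $x=O(1)$
\begin{equation}\label{eq.tent}
\sqrt{2\pi N}\;\EB\,\zeta\Lambda_h(\sqrt N\phi-x)=ph^2\,\EB\zeta+o(1).
\end{equation}
The condition on $h$ holds whenever $h\in\supp\sigma-\supp\sigma$.
\end{lemma}

\begin{proof}
Let $J(\xi)=\EB\zeta e^{\ii\xi\phi}$. For fixed $\xi$ we have
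\[
J(\xi)=e^{\ii\xi z}\prod_j\cosh(w_j+\ii\xi\varphi_j)+o(1)=e^{\ii\xi z-\xi^2/4}\,\EB\zeta+o(1).
\]
For the second equality, note that the boundedly many factors with $|w_j|>\frac12$ differ from $\cosh w_j$ by $o(1)$. For the other factors expand $\ln\cosh$ at $w_j$, using $\max|\varphi_j|\to0$ and $\sum w_j\varphi_j=0$.

The identity $|\cosh(u+\ii v)|^2=1+\sinh^2u-\sin^2v$ gives $|J(\xi)|\le Ce^{-E(\xi)/4}$ for all $\xi$. Since $\sum\varphi_j^4=O(1/N)$ and $\sum(\phi_j-\varphi_j)^2\to0$, we have $E(\xi)\ge c\xi^2$ for $|\xi|\le c\sqrt N$.

The two quantities in the lemma equal $(2\pi)^{-1/2}\int G(\xi)J(\xi)\,d\xi$, where respectively
\[
G(\xi)=e^{-\eta\xi^2/2}\qquad\text{and}\qquad G(\theta\sqrt N)=e^{-\ii\theta x}\,\frac{4\sin^2(h\theta/2)}{\theta^2}.
\]
By dominated convergence the range $|\xi|\le c\sqrt N$ gives the stated main terms. In the first case the rest is negligible because $\eta\ge N^{-1/2}$.

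In the second case split the rest into intervals $I$ of length $c\sqrt N$. If $\xi_0$ minimizes $E$ on $I$, then $c(\xi-\xi_0)^2\le E(\xi-\xi_0)\le4E(\xi)$ on $I$. So $\int_Ie^{-E/8}=O(1)$, and the rest is at most $C\sum_I\sup_I|G|e^{-E/8}$. This series is dominated by $C\sum k^{-2}$. Each of its terms tends to $0$, because $\sin(h\theta/2)$ vanishes at every resonance.

Finally let $h\in\supp\sigma-\supp\sigma$. In any neighbourhood of $h$ there is a positive proportion of the numbers $2\sqrt N\phi_j$. So $E(\xi_n)=O(1)$ forces $\sin(h\theta/2)=0$.
\end{proof}

Write $\E_ah=p^{-1}\EB g_ah$. Let $\bar y$ be the barycentre of the cube with weights $\bar g$, and call the line $\bar y+\mathbb R\varphi$ the \emph{axis}.

\begin{lemma}\label{lem.slices}
Let $a,b$ be good, let $\phi,\phi'$ be level functions and let $\zeta$ be a weight.
\begin{enumerate}
\item[(a)] $\E_a\Psi^2\to0$. If $\psi$ is lateral with $\|\psi\|\le1$, then $\E_a\psi^k\zeta=\EB\psi^k\zeta+o(1)$ for each fixed $k\ge0$. Moreover $\E_a|\psi|\ge c\|\psi\|$ for all lateral $\psi$.
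\item[(b)] $\sqrt N(\E_b\phi\zeta-\E_a\phi\zeta)=(s(a)-s(b))\,\EB\zeta+o(1)$.
\item[(c)] $\big\|\phi-\phi'-\frac{s(a)-s(b)}{\sqrt N}\big\|\le C(\E_a|\phi|+\E_b|\phi'|)+o(N^{-1/2})$.
\item[(d)] Let $F'\subseteq F_a$ with $\E_a\mathbf 1_{F'}\to1$. After projection onto $\varphi^\perp$, the point $\bar y$ is interior to $\conv F'$. In particular $\conv F'$ meets the axis.
\end{enumerate}
\end{lemma}

\begin{proof}
For any affine $\psi$ with $\|\psi\|\le1$ and complex $|t|\le1$, the function $e^{t\psi}\zeta$ is a product over the coordinates, and its norm $\|\cdot\|_{(2)}$ is bounded. By Cauchy's formula the same is true of $\|\psi\zeta\|_{(2)}$.

(a) If $\psi$ is lateral, $e^{t\psi}\zeta$ is a bounded multiple of a weight. By \eqref{eq.good} and Lemma~\ref{lem.local}, $\E_ae^{t\psi}\zeta=\EB e^{t\psi}\zeta+o(1)$ uniformly in $t$. Now compare Taylor coefficients. The bound on $\E_a|\psi|$ follows from the second and fourth moments by H\"older's inequality. Also $\E_a\Psi^2\to0$ by \eqref{eq.good}, since $\Psi^2\gamma_\eta(\Psi_a)\to0$ uniformly.

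(b) For $\phi=\Psi$ this follows from the last estimate in \eqref{eq.good} and (a). By the second estimate, $\phi-\Psi$ contributes $O(\|\phi-\Psi\|)=o(1)$.

(c) The function on the left is lateral; write it as $\psi=\psi_0+\langle v,y\rangle$. For $\zeta=1$ and for $\zeta=\sin(\langle v,y\rangle/|v|)$, parts (a) and (b) give
\[
\EB\psi\zeta+o(\|\psi\|)=\E_b\psi\zeta=\E_a\phi\zeta-\E_b\phi'\zeta+o(N^{-1/2}).
\]
In the first case $\EB\psi\zeta=\psi_0$. In the second it is at least $c|v|$, because $\sum_ju_j\sin u_j\prod_{l\ne j}\cos u_l\ge c$ for every unit vector $u$. As $|\zeta|\le1$, the claim follows.

(d) Let $v\perp\varphi$ be a unit vector. By (a) and \eqref{eq.good}, $\langle v,\bar y\rangle=o(1)$. By (a) with $k=1,2,4$, the set $\{\langle v,y\rangle\ge c\}$ has $\E_a$-mass at least $c$, so it meets $F'$. Since this holds for every sequence $v$, it holds uniformly in $v$.
\end{proof}

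For good $a$ let $I_a$ be the set of values of $\Psi$ on the intersection of $\conv F_a$ with the axis. It is a non-empty compact interval. Pairwise intersecting compact intervals have a common point, so \eqref{eq.cover} gives:
\begin{equation}\label{eq.helly}
\text{a good set of measure more than $\alpha'$ contains $a,b$ with $I_a\cap I_b=\emptyset$.}
\end{equation}

\begin{lemma}\label{lem.gap}
Let $a,b$ be good, with $\max I_a<\min I_b$ and $s(a)-s(b)\to\tau$.
\begin{enumerate}
\item[(a)] If $\tau=0$, some level function $\phi$ without resonances has $\E_a|\phi|=o(N^{-1/2})$.
\item[(b)] In all cases $\limsup W\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.slices}(d), the two hulls have supporting hyperplanes transversal to the axis at the facing endpoints. That is, there are $w,w'\perp\varphi$ such that
\begin{align*}
\phi&=\Psi-\max I_a+\langle w,y-\bar y\rangle\le0\quad\text{on }F_a,\\
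\phi'&=\Psi-\min I_b+\langle w',y-\bar y\rangle\ge0\quad\text{on }F_b.
\end{align*}
By \eqref{eq.good} and the definition of $\bar y$,
\begin{equation}\label{eq.gap}
\E_a|\phi|+\E_b|\phi'|=\E_b\phi'-\E_a\phi\le\E_b\phi-\E_a\phi+O(N^{-1/2}|w-w'|).
\end{equation}
The right side is $O(N^{-1/2})(\|\phi\|+\|\phi'\|)$. By Lemma~\ref{lem.slices}(a), the left side is at least $c(\|\phi-\Psi\|+\|\phi'-\Psi\|)-o(1)$. So $\phi$ and $\phi'$ are level functions. Parts (b) and (c) of that lemma now turn \eqref{eq.gap} into
\begin{equation}\label{eq.gap2}
\sqrt N(\E_a|\phi|+\E_b|\phi'|)\le\tau+o(1),\qquad\sqrt N\|\phi-\phi'\|\le C\tau+o(1).
\end{equation}
In particular $\tau\ge0$.

(a) By \eqref{eq.gap2}, both $\E_a|\phi|$ and $\E_b|\phi|$ are $o(N^{-1/2})$. Suppose that $\phi$ has a resonance, so that $E(\xi)=O(1)$ for some $\xi$ of order $\sqrt N$. Write $\xi\phi_j=\pi k_j+v_j$ with $k_j\in\mathbb Z$ and $|v_j|\le\pi/2$. Then $|v|=O(1)$. Changing $\xi$ by $O(1)$ while keeping the $k_j$, we may assume that $v\perp\varphi$ and $|v_j|\le\pi/2+o(1)$.

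On the cube, the values of $\chi=\xi\phi-\langle v,y\rangle$ lie in one coset of $2\pi\mathbb Z$. By Lemma~\ref{lem.slices}(a),
\[
\prod_j|\cos v_j|=|\E_ae^{\ii\langle v,y\rangle}|+o(1)=|\E_ae^{\ii\xi\phi}|+o(1)\to1.
\]
Hence $|v|\to0$, and so $\E_a|\chi|+\E_b|\chi|\to0$. Both slices therefore have all but $o(1)$ of their mass on the same hyperplane $\{\chi=\mathrm{const}\}$. This hyperplane meets the axis in exactly one point. By Lemma~\ref{lem.slices}(d) that point lies in both hulls, contradicting $I_a\cap I_b=\emptyset$.

(b) First let $\tau=0$. For any $h>0$, part (a), the bound $g_a\le1/P$ and \eqref{eq.tent} give
\[
W(h+o(1))=W\,\E_a\Lambda_h(\sqrt N\phi)\le h^2+o(1).
\]
So $W\to0$.

Now let $\tau>0$, and note that $\tau\in\supp\sigma-\supp\sigma$. The two slices may overlap away from the axis, so we use a weight concentrated where they do not. Write $w-w'=|w-w'|v$ with a unit vector $v\perp\varphi$. On $H=\{\langle v,y-\bar y\rangle\ge0\}$ we have $\phi>\phi'$. Hence $\phi>0$ on $F_b\cap H$, and $g_a+g_b\le1/P$ on $H$.

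For a large constant $R$ let $\zeta=e^{R\langle v,y\rangle}/\prod_j\cosh(Rv_j)$. Then $\EB\zeta=1$. Outside $H$ we have $\zeta\le3R^{-2}$, since $\langle v,\bar y\rangle\to0$ and the product is at least $R^2/2$. Put $Z=\sqrt N\phi$. By \eqref{eq.gap2},
\[
\E_b\zeta Z_-\le3R^{-2}\sqrt N\,\E_b|\phi-\phi'|=O(R^{-2}).
\]
Using $\Lambda_\tau(Z)\ge\tau-|Z|$ and Lemma~\ref{lem.slices}(a),(b), we get
\begin{align*}
\E_a\zeta\Lambda_\tau(Z)+\E_b\zeta\Lambda_\tau(Z)&\ge2\tau+\E_a\zeta Z-\E_b\zeta Z-2\E_b\zeta Z_--o(1)\\
&\ge\tau-O(R^{-2})-o(1).
\end{align*}
Multiply the left side by $W$. By \eqref{eq.tent} the contribution of $H$ is at most $\tau^2+o(1)$, and that of its complement is $O(R^{-2})$. Thus $\tau\limsup W\le\tau^2+O(R^{-2})$. Let $R\to\infty$.
\end{proof}

\section{Proof of the upper bound}\label{sec.proof}

\begin{lemma}\label{lem.variance}
If a law $\sigma$ on $\mathbb R$ gives mass at most $\alpha$ to every open interval of length $w$, then $\Var\sigma\ge w^2V_\alpha$.
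\end{lemma}

\begin{proof}
The quantile function $x(u)$ of $\sigma$ satisfies $x(u+\alpha)\ge x(u)+w$ for almost all $u\in(0,1-\alpha)$. Partition $(0,1)$ into progressions of difference $\alpha$. With $k$ and $q$ as in Section~\ref{sec.results}, those with $k$ terms have total measure $q$, and the others have $k+1$ terms. Conditionally on a progression with $l$ terms, $x(u)$ is uniform on $l$ points with gaps at least $w$. Its conditional variance is then at least $w^2(l^2-1)/12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We keep the setting of Section~\ref{sec.cube}. We may assume that $\alpha'\to\alpha_*\in[0,1)$ and $W/\alpha'\to w_*\in(0,\infty)$. We claim that
\begin{equation}\label{eq.final}
\lim W^2V_{\alpha'}\le\Var\sigma.
\end{equation}

Suppose first that $\alpha_*>0$, and let $w=\lim W$. If an open interval of length $w$ had $\sigma$-measure more than $\alpha_*$, so would a slightly shorter one. Then some good set of measure more than $\alpha'$ would have all its values $s(a)$ in the shorter interval. By \eqref{eq.helly} this contradicts Lemma~\ref{lem.gap}(b). So Lemma~\ref{lem.variance} gives \eqref{eq.final}.

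Now suppose that $\alpha_*=0$. Any good set of measure bounded away from $0$ has a subset of measure more than $\alpha'$ on which $s$ varies by at most $\sqrt{\alpha'}$. By \eqref{eq.helly} and Lemma~\ref{lem.gap}(a), it therefore contains an element $a$ with $\E_a|\phi|=o(N^{-1/2})$ for some level function $\phi$ without resonances. Fix one such pair $a,\phi$. We show that
\begin{equation}\label{eq.parallel}
\E_b\big|\sqrt N\phi-s(a)+s(b)\big|\to0\quad\text{in probability for }b\sim\mu_i.
\end{equation}
Otherwise, along a subsequence, this quantity is bounded away from $0$ on a good set whose measure is bounded away from $0$. That set contains $b$ with $\E_b|\phi'|=o(N^{-1/2})$ for some level function $\phi'$. Lemma~\ref{lem.slices}(c) then shows that the quantity tends to $0$ for this $b$, a contradiction.

Average over $b$, and use \eqref{eq.parallel}, $\bar g\le\alpha'/P$ and \eqref{eq.tent}. For every $x\in\mathbb R$ and $h>0$ we obtain
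\[
\int\Lambda_h(x-t)\,d\sigma(t)\le\limsup\frac{\alpha'}{pP}\,\EB\Lambda_h\big(\sqrt N\phi-s(a)+x\big)=\frac{h^2}{w_*}.
\]
Letting $h\to0$ shows that $\sigma$ has a density bounded by $1/w_*$. Its variance is therefore at least $w_*^2/12$. Since $\alpha'^2V_{\alpha'}\to\frac1{12}$, this is \eqref{eq.final}.

Combining \eqref{eq.gain}, \eqref{eq.var} and \eqref{eq.final} gives
\[
\limsup\,2\pi nV_{\alpha'}M(n,\alpha)^2\le1+\kappa.
\]
As $\kappa\to0$ we have $V_{\alpha'}/V_\alpha\to1$ uniformly in $\alpha\le1-\epsilon$. The sequence $\alpha(n)$ was arbitrary, so together with \eqref{eq.lower} this proves the theorem.
\end{proof}

\section{Few summands}\label{sec.example}

The construction uses a sparse random set of tuples. Sparseness keeps points of small support out of most hulls, and a few forbidden pairs of values do the same for points of large support.

\begin{proof}[Proof of Theorem~\ref{thm.example}]
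Put $\eta=1/(n^2\ln\ell)$ and $m=\lceil2\ell/\eta\rceil$. For large $\ell$ we have $m\le\ell^3$, so $m^{2n}\alpha\le1$. Also $(1-\eta)^m\le\alpha^2$.

Take $n$ disjoint alphabets of size $D$, where $D$ is very large in terms of $n$ and $\alpha$. Forbid each pair of letters from different alphabets with probability $\eta$. Mark each tuple in the product of the alphabets with probability $(1-1/\ell)\alpha$. All these choices are independent. Let $F$ consist of the marked tuples containing no forbidden pair. Its expected density is $(1-o(1))\alpha$.

By Hoeffding's inequality and a union bound over polynomially many events in $D$, the following hold for every $i$ with probability tending to $1$ as $D\to\infty$. Here $a$ ranges over the $i$th alphabet, and $x,x'$ over tuples from the other alphabets.
\begin{enumerate}
\item For each $x$, at most $\alpha D$ letters $a$ have $(a,x)$ marked.
\item For each $x\ne x'$, at most $\alpha^2D$ letters $a$ have both $(a,x)$ and $(a,x')$ marked.
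\item For any $m$ letters of another alphabet, at most $\alpha D$ letters $a$ form no forbidden pair with them.
\end{enumerate}
Fix an outcome with these properties in which $F$ has density at least $(1-o(1))\alpha$.

Identify the letters with the standard basis of $\mathbb R^{nD}$, and a tuple with the sum of its letters. Let $X_i$ be uniform on the $i$th alphabet, and let $F_a=\{x:(a,x)\in F\}$. We claim that any point $y$ lies in $\conv F_a$ for at most $\alpha D$ letters $a$ of that alphabet.

If $y$ is a tuple, this is property 1. If the support of $y$ contains $m$ letters of one alphabet, each of them must occur in a member of $F_a$, and property 3 applies. Otherwise $F_a$ must contain two distinct tuples within the support of $y$. There are at most $m^{2n}$ such pairs, so property 2 leaves at most $m^{2n}\alpha^2D\le\alpha D$ letters. This proves the claim.

To obtain a ball, let $K_0=\conv(F\cup-F)$. Suppose that $a+y\in K_0$ for at least three letters $a$ of the $i$th alphabet. Every point of $K_0$ has $\ell_1$ norm at most $1$ on the coordinates of that alphabet. Applied to two of the letters, $a$ and $b$, this forces $y$ to vanish on all those coordinates except $a$ and $b$. With three letters, $y$ vanishes on all of them. These coordinates of $a+y$ then sum to $1$, so $a+y\in\conv F$ and $y\in\conv F_a$. By the claim, $\conc_{K_0}(X_i)\le\max(2/D,\alpha)=\alpha$.

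Let $K$ be a small open Euclidean neighbourhood of $K_0$. By compactness we can choose it so that a set of letters fits into a translate of $K$ only if it fits into a translate of $K_0$. Then $K$ is the open ball of diameter $1$ of a norm, $\conc_K(X_i)\le\alpha$, and
\[
\pr(X_1+\dots+X_n\in K)\ge|F|/D^n\ge(1-o(1))\alpha.\qedhere
\]
\end{proof}

We close with a comparison. On the real line Kesten's inequality \cite{Kesten} gives $\conc(X_1+\dots+X_n,1)\le C\alpha/\sqrt n$ for all $n$ and all $\alpha\le\frac12$, so a bounded number of summands always halves the concentration. By Theorems~\ref{thm.main} and~\ref{thm.example}, the number needed to do so in every normed space is $\ln^{1+o(1)}(1/\alpha)$ as $\alpha\to0$. Once $n\ge\ln^{1+\epsilon}(1/\alpha)$, the inequality holds for every convex set, with the best possible constant $\sqrt{6/\pi}+o(1)$.

\begin{thebibliography}{99}

\bibitem{Erdos} P. Erd\H os, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

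\bibitem{Esseen} C.-G. Esseen, On the concentration function of a sum of independent random variables, \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 290--308.

\bibitem{Halasz} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, \emph{Period. Math. Hungar.} 8 (1977), 197--211.

\bibitem{Jones} L. Jones, On the distribution of sums of vectors, \emph{SIAM J. Appl. Math.} 34 (1978), 1--6.

\bibitem{J} T. Ju\v skevi\v cius, The sharp form of the Kolmogorov--Rogozin inequality and a conjecture of Leader--Radcliffe, arXiv:2201.09861.

\bibitem{JK} T. Ju\v skevi\v cius and V. Kurauskas, Anticoncentration of random vectors via the strong perfect graph theorem, arXiv:2306.11904.

\bibitem{Kanter} M. Kanter, Probability inequalities for convex sets and multidimensional concentration functions, \emph{J. Multivariate Anal.} 6 (1976), 222--236.

\bibitem{Kesten} H. Kesten, A sharper form of the Doeblin--L\'evy--Kolmogorov--Rogozin inequality for concentration functions, \emph{Math. Scand.} 25 (1969), 133--144.

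\bibitem{Kleitman} D. J. Kleitman, On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors, \emph{Adv. Math.} 5 (1970), 155--157.

\bibitem{KG} V. Koltchinskii and E. Gin\'e, Random matrix approximation of spectra of integral operators, \emph{Bernoulli} 6 (2000), 113--167.

\bibitem{LR} I. Leader and A. J. Radcliffe, Littlewood--Offord inequalities for random variables, \emph{SIAM J. Discrete Math.} 7 (1994), 90--101.

\bibitem{MTW} J. Melbourne, T. Tkocz and K. Wyczesany, A R\'enyi entropy interpretation of anti-concentration and noncentral sections of convex bodies, arXiv:2406.04200.

\bibitem{Montanari} A. Montanari, Estimating random variables from random sparse observations, \emph{Eur. Trans. Telecommun.} 19 (2008), 385--403.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, \emph{Proc. SODA} (2012), 373--387.

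\bibitem{Rogozin} B. A. Rogozin, An estimate for concentration functions, \emph{Theory Probab. Appl.} 6 (1961), 94--97.

\bibitem{Sazonov} V. V. Sazonov, On multi-dimensional concentration functions, \emph{Theory Probab. Appl.} 11 (1966), 603--609.

\end{thebibliography}

\end{document}
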